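\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\dbar}{d\hspace*{-0.08em}\bar{}\hspace*{0.1em}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spk}[1]{\langle#1\rangle}
\newcommand{\trinorm}[1]{|\hspace*{-1pt}|\hspace*{-1pt}|#1|\hspace*{-1pt}|\hspace*{-1pt}|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title[Summation of the resolvent-trace expansion]{Summation of the resolvent-trace expansion\\
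for analytic and Gevrey pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resolvent of an elliptic pseudodifferential operator on a closed manifold has a trace
expansion, due to Grubb and Seeley, which in general is only asymptotic. For operators of order
$m$ and Gevrey class $s\ge1$ we prove factorial remainder estimates for the full expansion,
including its logarithmic and non-local terms. For positive operators with $ms<2$, the expansion is
Borel summable to the trace and therefore determines the spectrum. If $ms\le1$, the heat-trace
expansion converges to the heat trace. Neither threshold can be increased. Systems and
non-self-adjoint operators are covered too. Applications concern the Steklov problem, operators of
Toeplitz type, fractional Laplacians, and the Atiyah-Patodi-Singer problem.

\vspace*{3mm}
\noindent
\textbf{Keywords:} Resolvent; trace expansion; zeta function; Gevrey classes; Borel summation
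\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we ask whether the resolvent trace of an elliptic operator, and with it the spectrum,
can be recovered from its asymptotic expansion. Let $A$ and $Q$ be poly-homogeneous
pseudodifferential operators ($\psi$do) of orders $m>0$ and $\omega\in\rz$ on a closed manifold of
dimension $n$. Assume that the eigenvalues of the principal symbol of $A$ lie in a sector
$|\arg\zeta|<\theta$ with $\theta<\pi$. The expansion in question, valid for $m\ell>n+\omega$, is
\begin{equation}\label{eq:introA}
 \Tr Q(A+\lambda)^{-\ell}\sim\sum_{j=0}^\infty \alpha_j\lambda^{\frac{n+\omega-j}{m}-\ell}
 +\sum_{k=0}^\infty(\alpha_k'\log\lambda+\alpha_k'')\lambda^{-\ell-k}.
\end{equation}
It is due to Grubb and Seeley \cite{GrSe}; for the related expansions of zeta function and heat trace
see \cite{Seel,DuGu,GrSe96}. Seiler \cite{Seil} derives \eqref{eq:introA} from a calculus in which the
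second series originates from a point-singularity of the symbols. The $\alpha_j$ and $\alpha'_k$ are
local quantities. The $\alpha''_k$ are global: they are regularized traces of $QA^k$.

These constructions give no control of the terms as the index grows, and \eqref{eq:introA}
determines the trace only modulo $O(\lambda^{-\infty})$. For a matrix, on the other hand, the numbers
$\Tr A^k$ determine the spectrum. We show that the analogous statement holds for $\psi$do as soon as
order and regularity are suitably related. Let $A$ and $Q$ be of Gevrey class $s\ge1$, where $s=1$
means analytic, and put $\kappa=ms$. Our basic result, Theorem \ref{thm:zeta}, bounds the
meromorphic continuation of the zeta function away from its poles:
\begin{equation}\label{eq:introB}
 |\Tr QA^{\sigma+i\tau}|\le C^{1+\sigma}\,\Gamma(1+\kappa\sigma)\,e^{\theta|\tau|},\qquad \sigma\ge0.
\end{equation}
For Riemann's zeta function such a bound comes from the functional equation, which has no analog
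here. In Section \ref{sec:sum} we draw the following conclusions.
\begin{itemize}
\item[(a)] After optimal truncation, the error in \eqref{eq:introA} is $O(\exp(-c|\lambda|^{1/\kappa}))$.
\item[(b)] If $\theta<\pi(1-\kappa/2)$, then \eqref{eq:introA} is \emph{Borel summable and its sum is
 the trace}. For $Q=1$ the coefficients thus determine all eigenvalues with their multiplicities.
 For positive operators the condition is simply $ms<2$.
\item[(c)] If $\theta<\pi/2$ and $ms\le1$, the small-time expansion of $\Tr Qe^{-tA}$
 \emph{converges} to $\Tr Qe^{-tA}$.
\end{itemize}
All this holds pointwise for the kernels on the diagonal, and for systems with arbitrary
multiplicities of the principal symbol. In Section \ref{sec:opt} we show that, for positive operators,
(b) fails whenever $ms>2$ and (c) fails whenever $ms>1$. Analytic Laplacians lie exactly on the
borderline $ms=2$, and for them (b) fails as well. No differential operator satisfies the hypothesis
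of (b).

Section \ref{sec:appl} contains applications. The Steklov heat expansion, studied by Polterovich and
Sher \cite{PoSh}, converges on every compact analytic manifold with boundary and determines the
Steklov spectrum. Statements (a)--(c) extend to operators of Toeplitz type. In even dimensions, the
heat coefficients of an Atiyah-Patodi-Singer problem of product type determine the non-zero spectrum of
the square of the tangential operator, if that operator is analytic.

The earlier results on high-order terms known to us concern differential operators or explicit
spectra. Van den Berg, Gilkey, and Kirsten \cite{BGK} bound the local heat coefficients of analytic
Laplace-type operators and show that there is no such bound in the smooth case. Gevrey estimates and
Borel summation for heat kernels of second-order differential operators are treated in
\cite{Harg,LLT}. Eckstein and Zaj\c{a}c \cite{EcZa}, see also \cite{EcIo}, reduce convergence of heat
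expansions to growth conditions on the zeta function; \eqref{eq:introB} supplies a bound of this kind
without any knowledge of the eigenvalues. For positive scalar operators with $m=s=1$, statement (c) is
close in spirit to Boutet de Monvel's theorem on the continuation of the Poisson kernel \cite{Bout78},
see also \cite{Zeld}. For the square root of an analytic Laplacian it can be approached through
Hadamard's convergent parametrix. The angle in (b) is the one in Watson's uniqueness theorem
\cite{Bals}.

To prove \eqref{eq:introB} one has to control the smoothing part of $A^z$ for large $\mathrm{Re}\,z$,
which no symbolic calculus sees. We apply $A^z$ to localized plane waves. On one vertical line in the
left half-plane we approximate the result very accurately, using symbols as in \cite{BoKr} and cut-off
functions of Ehrenpreis type. Far to the right we use only a crude bound for iterates, of the kind
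familiar from \cite{KoNa}. The three-lines theorem then carries the accuracy from left to right.

We do not settle the case $ms=2$, $s>1$, nor whether the angle in (b) is optimal when $ms\le1$.
For reference, the main objects are introduced in the following places:
\begin{align*}
 L^e_{(s)},\ A_z,\ \Pi: &&& \text{Sections \ref{sec:class} and \ref{sec:powers}}\\
 T,\ \|\cdot\|_k: &&& \text{Section \ref{sec:norms}}\\
 Z(z),\ z_j: &&& \text{Section \ref{sec:zeta}}\\
 \calP,\ c_p,\ c_p',\ \calZ_A(z): &&& \text{Sections \ref{sec:rem} and \ref{sec:nonneg}}
\end{align*}

\section{Notations, Gevrey operators, and complex powers}

\subsection{Basic notations}

Let $M$ be a closed real-analytic manifold of dimension $n\ge1$ and $E$ an analytic complex
vector-bundle over $M$. We fix a smooth density and a hermitian metric, and write $\|\cdot\|$ for the
$L^2$-norm and $|\cdot|_\infty$ for the supremum norm. If an operator $P$ has a continuous kernel,
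$\diag P\in\scrC(M,\mathrm{End}\,E)$ denotes its restriction to the diagonal. For a $\psi$do of order
less than $-n$ we have $\Tr P=\int_M\mathrm{tr}\diag P$.

We fix finitely many coordinate balls $U_i$, each relatively compact in an analytic chart over which
$E$ is analytically trivialized, and compact sets $K_i\subset U_i$ whose interiors cover $M$. In
coordinates, $e_\xi(x)=e^{ix\xi}$, $\spk{\xi}=(1+|\xi|^2)^{1/2}$, and $\dbar\xi=(2\pi)^{-n}d\xi$.

The complex variable $z$ is always written as $z=\sigma+i\tau$, and $\sigma_+=\max(\sigma,0)$. We shall
use the inequality
\begin{equation}\label{eq:gamma}
 |\Gamma(\sigma+i\tau)|\ge\Gamma(\sigma)e^{-\pi|\tau|/2},\qquad\sigma\ge1/2.
\end{equation}
It holds because $|\Gamma(\sigma+i\tau)|/\Gamma(\sigma)$ increases with $\sigma$ and equals
$(\cosh\pi\tau)^{-1/2}$ at $\sigma=1/2$.

\subsection{Operators of Gevrey class}\label{sec:class}

A function is of class $G^s$, $s\ge1$, if locally $|\partial^\beta f|\le C^{1+|\beta|}\beta!^s$.
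Let $\chi(\xi)$ be smooth, equal to $0$ for $|\xi|\le1$ and equal to $1$ for $|\xi|\ge2$.

\begin{definition}\label{def:class}
For $e\in\rz$, the class $L^e_{(s)}$ consists of the $\psi$do $B$ on sections of $E$ whose kernel is
$G^s$ off the diagonal and which in every $U=U_i$ have the form
$$Bu(x)=\int e^{ix\xi}\chi(\xi)b(x,\xi)\widehat u(\xi)\,\dbar\xi+\int r(x,y)u(y)\,dy,
  \qquad u\in\scrC^\infty_{\mathrm{comp}}(U).$$
Here $r\in G^s(U\times U)$, and there are $b_j(x,\xi)$, positively homogeneous of degree $e-j$ in $\xi$,
such that
\begin{equation}\label{eq:symbol}
 \Big|\partial_\xi^\alpha\partial_x^\beta\Big(b-\sum_{j<k}b_j\Big)\Big|
 \le C^{1+k+|\alpha|+|\beta|}\,\alpha!\,(k!\,\beta!)^s\,|\xi|^{e-k-|\alpha|}
\end{equation}
for all $k\ge0$, all $\alpha,\beta$, and $|\xi|\ge1$, with $C$ locally uniform in $x\in U$.
\end{definition}

Subtracting two consecutive estimates gives, for $\xi\ne0$,
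\begin{equation}\label{eq:components}
 |\partial_\xi^\alpha\partial_x^\beta b_j|\le C^{1+j+|\alpha|+|\beta|}\,\alpha!\,(j!\,\beta!)^s\,
 |\xi|^{e-j-|\alpha|}.
\end{equation}
These are the operators of Boutet de Monvel and Kr\'ee \cite{BoKr}; for $s=1$ they are the usual
classical analytic $\psi$do. The classes increase with $s$. They contain the differential operators
with $G^s$-coefficients and the operators with $G^s$-kernel.

\subsection{Complex powers}\label{sec:powers}

Up to the end of Section \ref{sec:sum}, let $A\in L^m_{(s)}$ with $m>0$, let $Q\in L^\omega_{(s)}$, and
put $\kappa=ms$. We assume, for some $0<\theta<\pi$, that
\begin{equation}\label{eq:ell}
 \text{all eigenvalues of }a_0(x,\xi),\ \xi\ne0,\text{ lie in }\{\zeta\ne0\mid|\arg\zeta|<\theta\}.
\end{equation}
We recall some results of Seeley \cite{Seel}. The spectrum of $A$ is discrete. For large $\zeta$ outside
the sector, $(\zeta-A)^{-1}$ exists and has norm $O(1/|\zeta|)$. Choose $r_0>0$ such that every
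eigenvalue of modulus $\ge r_0$ lies in $\Sigma=\{|\arg\zeta|<\theta,\ |\zeta|>r_0\}$. Let $\Pi$ be the
Riesz projection for the remaining eigenvalues; it is smoothing and of finite rank. Then
$$A_z=\frac1{2\pi i}\int_{\partial\Sigma}\zeta^z(\zeta-A)^{-1}\,d\zeta,\qquad\sigma<0,$$
extends to an entire family of $\psi$do of order $mz$, with $A_zA_w=A_{z+w}$ and $A_k=A^k(1-\Pi)$ for
$k\in\nz_0$. The integral shows that
\begin{equation}\label{eq:negative}
 \|A_z\|_{L^2\to L^2}\le Ce^{\theta|\tau|}\qquad\text{for $\sigma$ in a compact subset of }(-\infty,0).
\end{equation}

\section{Action on plane waves}

In this section we fix $\sigma_0\ge1$ and an integer $h>|\omega|+n/2$, and put $d=2h+\lceil m\rceil+1$.
The integer $N>d$ is a parameter. Constants $C$ may change from line to line, but never depend on $N$,
on summation indices, or on $\xi$, $\zeta$, $z$.

\subsection{Weighted norms}\label{sec:norms}

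Put $T=LN^s$ with a constant $L\ge4$. Let $K\subset U$ be one of the pairs $K_i\subset U_i$. For a
smooth matrix-valued function $v$ supported in $K$ define
$$\|v\|_k=\sum_{|\beta|\le k}T^{-|\beta|}|\partial^\beta v|_\infty,\qquad 0\le k\le N.$$
Operators act on such $v$ column by column. Clearly
$\|\partial^\alpha v\|_k\le T^{|\alpha|}\|v\|_{k+|\alpha|}$. For $|\beta|\le N$ we have
$\binom\beta\gamma\gamma!^s\le N^{s|\gamma|}$. Hence, by the Leibniz rule,
\begin{equation}\label{eq:mult}
 \|fv\|_k\le2^nF\|v\|_k\qquad\text{if }|\partial^\gamma f|\le F(L/2)^{|\gamma|}\gamma!^s
 \text{ on $K$ for all }\gamma.
\end{equation}
The multipliers $f$ occurring below satisfy Gevrey estimates with constants independent of $L$ and $N$.
We fix $L$ so large that \eqref{eq:mult} applies to all of them, and that the finitely many further
lower bounds on $L$ stated below hold. Note that any fixed power of $T$ is at most $C^N$.

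For each $N$ there is a partition of unity $\phi_i$ on $M$, with $\phi_i$ supported in $K_i$, such that
$|\partial^\beta\phi_i|\le(CN)^{|\beta|}$ for $|\beta|\le N$. Indeed, cut-off functions $\eta_i$ with such
bounds exist by \cite[Theorem 1.4.2]{Horm}. The bounds are preserved under products and, by
\eqref{eq:mult} with $s=1$, under analytic changes of coordinates. So we may take
$\phi_i=\eta_i\prod_{l<i}(1-\eta_l)$. We write $\phi$ for $\phi_i$ times the identity matrix. For large
$L$ we have $\|\phi\|_N\le2^n$.

\subsection{A single operator}

For $B=A$ or $B=Q$, of order $e$, introduce the differential operators
$$\mathcal B_j=\sum_{l+|\alpha|=j}\frac1{\alpha!}\,\partial_\xi^\alpha b_l(x,\xi)\,D_x^\alpha,$$
denoted by $\mathcal A_j$ and $\mathcal Q_j$, respectively. They are homogeneous of degree $e-j$ in
$\xi$. From \eqref{eq:components}, \eqref{eq:mult}, and $l!^s\le T^l$ we obtain
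\begin{equation}\label{eq:Bj}
 \|\mathcal B_jv\|_k\le C^{1+j}|\xi|^e(T/|\xi|)^j\|v\|_{k+j},\qquad k+j\le N.
\end{equation}

\begin{lemma}\label{lem:wkb}
For $1\le k\le N-d$, $|\xi|\ge4$, and $v$ supported in $K$,
$$\Big|B(e_\xi v)-e_\xi\sum_{j<k}\mathcal B_jv\Big|_\infty\le C^N|\xi|^e(T/|\xi|)^k\|v\|_{k+d}.$$
\end{lemma}
\begin{proof}
Note that $d\ge|e|+n+1$. Fix a compact neighborhood $K'\subset U$ of $K$. Consider first
$\int r(x,y)e^{iy\xi}v(y)\,dy$, where $r$ is as in Definition \ref{def:class} if $x\in K'$, and is the
kernel of $B$ if $x\notin K'$. In both cases $r$ is $G^s$ in $y\in K$, uniformly in $x$. Integrate by
parts $k+d$ times in the direction of the largest component of $\xi$. By \eqref{eq:mult}, the integral
is at most $C^N(T/|\xi|)^{k+d}\|v\|_{k+d}$, which suffices.

For $x\in K'$, the remaining part of the difference is
$e^{ix\xi}\int e^{ix\eta}\rho(x,\xi,\eta)\widehat v(\eta)\,\dbar\eta$, where
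$$\rho=(\chi b)(x,\xi+\eta)-\sum_{l+|\alpha|<k}\frac{\eta^\alpha}{\alpha!}\,\partial_\xi^\alpha b_l(x,\xi).$$
We claim that
\begin{equation}\label{eq:rho}
 |\rho|\le C^N|\xi|^{e-k}(T+|\eta|)^{k+|e|}.
\end{equation}
If $|\eta|\le|\xi|/2$, use \eqref{eq:symbol} at $\xi+\eta$, and Taylor's formula with remainder of order
$k-l$ for $b_l$. This gives $|\rho|\le C^N|\xi|^{e-k}\sum_{l\le k}l!^s|\eta|^{k-l}$. If
$|\eta|\ge|\xi|/2$, the first term of $\rho$ is at most $C|\xi|^e|\eta|^{|e|}$, and the term with index
$(l,\alpha)$ is at most $C^N|\xi|^e((T+|\eta|)/|\xi|)^{l+|\alpha|}$. Since now
$(T+|\eta|)/|\xi|\ge1/2$, the estimate \eqref{eq:rho} follows in this case too. Finally,
$$|\widehat v(\eta)|\le C^N\|v\|_{k+d}\,T^{k+d}(T+|\eta|)^{-k-d}.$$
Integration in $\eta$ yields the bound $C^N|\xi|^{e-k}T^{k+|e|+n}\|v\|_{k+d}$, as required.
\end{proof}

\subsection{An accurate approximation of negative powers}

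\begin{proposition}\label{prop:left}
Let $k=N-d$. There are functions $v_j(z,\xi)$, $0\le j<k$, supported in $K$, entire in $z$, and smooth and
homogeneous of degree $mz-j$ in $\xi\ne0$, with
\begin{equation}\label{eq:vj}
 \|v_j(z,\xi)\|_{N-j}\le C^{N+|\sigma|}e^{\theta|\tau|}|\xi|^{m\sigma}(T/|\xi|)^j,
\end{equation}
such that $D(z,\xi)=A_z(e_\xi\phi)-e_\xi\sum_{j<k}v_j(z,\xi)$ satisfies
\begin{equation}\label{eq:left}
 \|D(z,\xi)\|\le C^Ne^{\theta|\tau|}(T/|\xi|)^k,\qquad\sigma=-\sigma_0,\quad|\xi|\ge T.
\end{equation}
\end{proposition}
\begin{proof}
Choose $c>0$ such that the eigenvalues of $a_0(x,\xi)$, $x\in K$, lie in
$$\Omega_\xi=\{|\arg\zeta|<\theta,\ c|\xi|^m<|\zeta|<c^{-1}|\xi|^m\}.$$
For $\zeta\notin\Omega_\xi$, the functions $(\zeta-a_0)/(|\zeta|+|\xi|^m)$ of $x\in K$ satisfy uniform
$G^s$-estimates and have uniformly bounded inverses. So the inverses satisfy uniform $G^s$-estimates
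too. For these $\zeta$ define
$$w_0=(\zeta-a_0)^{-1}\phi,\qquad w_j=(\zeta-a_0)^{-1}\sum_{l<j}\mathcal A_{j-l}w_l.$$
By \eqref{eq:mult} and \eqref{eq:Bj}, the numbers $W_j=(|\zeta|+|\xi|^m)(|\xi|/T)^j\|w_j\|_{N-j}$ satisfy
$W_0\le C$ and $W_j\le\sum_{l<j}C^{j-l}W_l$. By induction $W_j\le C(2C)^j$, so
\begin{equation}\label{eq:wj}
 \|w_j\|_{N-j}\le C^N(|\zeta|+|\xi|^m)^{-1}(T/|\xi|)^j.
\end{equation}
Put $v_j=(2\pi i)^{-1}\int_{\partial\Omega_\xi}\zeta^zw_j\,d\zeta$. Then \eqref{eq:vj} follows from
\eqref{eq:wj}. The homogeneity follows from $w_j(t\xi,t^m\zeta)=t^{-m-j}w_j(\xi,\zeta)$.

Now let $|\xi|\ge T$. For large $L$ we have $\Omega_\xi\subset\Sigma$. If $\sigma<0$, Cauchy's theorem
allows us to replace $\partial\Omega_\xi$ by $\partial\Sigma$ in the definition of $v_j$. For
$\zeta\in\partial\Sigma$, apply Lemma \ref{lem:wkb} to $w_j$ with $k-j$ terms. By the recursion and
\eqref{eq:wj},
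$$(\zeta-A)\Big(e_\xi\sum_{j<k}w_j\Big)=e_\xi\phi-f_\zeta,\qquad|f_\zeta|_\infty\le C^N(T/|\xi|)^k.$$
Thus $D=(2\pi i)^{-1}\int_{\partial\Sigma}\zeta^z(\zeta-A)^{-1}f_\zeta\,d\zeta$, and the resolvent estimate
gives \eqref{eq:left}.
\end{proof}

\subsection{A crude bound for positive powers}

Each localization costs a factor $C^N$, so Lemma \ref{lem:wkb} cannot be iterated $N$ times. We use
global norms instead. By Grauert's embedding theorem, $M$ is an analytic submanifold of a Euclidean space
and $E$ is an analytic direct summand of a trivial bundle. Project the constant vector fields and the
trivial connection. This gives finitely many covariant derivatives $X_\nu$ with analytic coefficients,
along vector fields that span $TM$. For a word $I=(\nu_1,\ldots,\nu_q)$ put $|I|=q$,
$X_I=X_{\nu_1}\cdots X_{\nu_q}$, and $\ad_IA=[X_{\nu_1},[\ldots,[X_{\nu_q},A]]]$. The next lemma is proved
in the appendix.

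\begin{lemma}\label{lem:comm}
There is a constant $C_1$, independent of $L$, such that
$\|\ad_IA\|_{H^m\to L^2}\le C_1^{1+|I|}|I|!^s$ for every $I$.
\end{lemma}

Fix an integer $J_0\ge\max(\sigma_0,2h/m)$ and put $\mu=m(J_0+2)$. Then $\mu\ge2h$ and $\mu\ge m\sigma_0$.

\begin{proposition}\label{prop:right}
Let $R=\max(T,|\xi|)$. If $\sigma\ge-\sigma_0$ and $\lceil m\rceil(\sigma+J_0+2)\le N$, then
$$\|A_z(e_\xi\phi)\|_{H^{2h}}\le C^Ne^{\theta|\tau|}R^{m\sigma+\mu}.$$
\end{proposition}
\begin{proof}
Let $p=\lceil m\rceil$ and $\trinorm{u}_k=\max_{|I|\le k}R^{-|I|}\|X_Iu\|$. By interpolation,
$$\|u\|_{H^m}\le CR^m(\|u\|+R^{-p}\|u\|_{H^p})\le CR^m\trinorm{u}_p.$$
We have $X_IA=\sum_{I'}(\ad_{I'}A)X_{I\setminus I'}$, the sum running over the sub-words of $I$. If
$L\ge2C_1$ and $|I|\le k\le N-p$, it follows that
$$R^{-|I|}\|X_IAu\|\le CR^m\trinorm{u}_{k+p}\sum_j\binom{|I|}{j}\frac{C_1^{1+j}j!^s}{R^j}
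 \le2CC_1R^m\trinorm{u}_{k+p}.$$
So $\trinorm{Au}_k\le CR^m\trinorm{u}_{k+p}$, with a constant independent of $N$.

By \eqref{eq:mult}, $\|e_{-\xi}X_\nu(e_\xi v)\|_k\le CR\|v\|_{k+1}$ for $k<N$. Hence
$\trinorm{e_\xi\phi}_N\le C^N$, and therefore
$$\|A^J(e_\xi\phi)\|\le C^NR^{mJ}\qquad\text{if }pJ\le N.$$
Now take $J=\lceil\sigma\rceil+J_0+1$ and write $A_z=A_{-J_0}A_{z+J_0-J}A^J$. The first factor maps $L^2$
to $H^{2h}$. The second is covered by \eqref{eq:negative}, since $-2<\sigma+J_0-J\le-1$.
\end{proof}

\section{Growth of the zeta function}\label{sec:zeta}

Put $z_j=(j-n-\omega)/m$ for $j\in\nz_0$, and $Z(z)=\diag(QA_z)$ for $\sigma<z_0$.

\begin{theorem}\label{thm:zeta}
$Z$ extends meromorphically to $\cz$, with values in $\scrC(M,\mathrm{End}\,E)$ and with at most simple
poles in the $z_j$. For every $\sigma_0$ there is a constant $C$ such that
\begin{equation}\label{eq:zeta}
 |Z(z)|_\infty\le\frac{C^{1+\sigma_+}\,\Gamma(1+\kappa\sigma_+)\,e^{\theta|\tau|}}
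 {\min(1,\min_j|z-z_j|)},\qquad\sigma\ge-\sigma_0.
\end{equation}
\end{theorem}
\begin{proof}
We may assume $\sigma_0\ge1$ and $-\sigma_0<z_0$. Let $Y\ge\sigma_0$ be an integer. Put $N=c_0Y$ and
$k=N-d$, where the integer $c_0$ is independent of $Y$ and so large that
\begin{equation}\label{eq:N}
 \lceil m\rceil(3Y+J_0+2)\le N,\qquad k/4\ge mY+\mu+n+1.
\end{equation}
As the $\phi_i$ sum to $1$, it suffices to continue and estimate $\phi Z(z)$. Up to a fixed smooth factor
coming from the density, it is given for $\sigma<z_0$ and $x\in K$ by
\begin{equation}\label{eq:diag}
 \int S(z,\xi)(x)\,\dbar\xi,\qquad S(z,\xi)=e_{-\xi}\,QA_z(e_\xi\phi).
\end{equation}
By Sobolev's embedding theorem and interpolation,
\begin{equation}\label{eq:sob}
 |Qf|_\infty\le C\|f\|_{H^h}\le C\|f\|^{1/2}\|f\|_{H^{2h}}^{1/2}.
\end{equation}

\textbf{Step 1:} Let $|\xi|\ge T$. Since $d\ge2h$, Proposition \ref{prop:right} and \eqref{eq:vj} give
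$$\|D(z,\xi)\|_{H^{2h}}\le C^Ne^{\theta|\tau|}|\xi|^{m\sigma+\mu},\qquad-\sigma_0\le\sigma\le3Y.$$
In this strip, $g(z)=\exp(\theta\sqrt{16Y^2-z^2})$ is holomorphic and
$e^{\theta|\tau|}\le|g(z)|\le e^{\theta|\tau|+7\theta Y}$. So
$$z\mapsto|\xi|^{-mz-\mu}g(z)^{-1}QD(z,\xi)$$
is holomorphic and bounded by $C^N$ in the supremum norm. On the line $\sigma=-\sigma_0$ it is bounded by
$C^N(T/|\xi|)^{k/2}$, in view of \eqref{eq:left}, \eqref{eq:sob}, and $\mu\ge m\sigma_0$. The points with
$\sigma\le Y$ lie in the left half of the strip. The three-lines theorem therefore yields
\begin{equation}\label{eq:three}
 |QD(z,\xi)|_\infty\le C^Ne^{\theta|\tau|}|\xi|^{m\sigma+\mu}(T/|\xi|)^{k/4},\qquad-\sigma_0\le\sigma\le Y.
\end{equation}

\textbf{Step 2:} From now on let $-\sigma_0\le\sigma\le Y$. Apply Lemma \ref{lem:wkb} to $Q$ and $v_j$, with
$k-j$ terms. For $|\xi|\ge T$ we find
$$S(z,\xi)=\sum_{l<k}S_l(z,\xi)+S'(z,\xi),\qquad S_l=\sum_{j\le l}\mathcal Q_{l-j}v_j,$$
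where $S'$ is holomorphic in $z$ and bounded by the right-hand side of \eqref{eq:three}. By \eqref{eq:N},
the integral of $S'$ over $|\xi|\ge T$ is holomorphic and at most
\begin{equation}\label{eq:bound}
 C^Ne^{\theta|\tau|}T^{m\sigma+\mu+n}.
\end{equation}
By Proposition \ref{prop:right} and \eqref{eq:sob}, the same holds for the integral of $S$ over
$|\xi|\le T$.

\textbf{Step 3:} $S_l$ is entire in $z$ and homogeneous of degree $mz+\omega-l$ in $\xi$. For $\sigma<z_0$,
$$\int_{|\xi|\ge T}S_l(z,\xi)\,d\xi=-\frac{T^{mz+\omega+n-l}}{m(z-z_l)}\int_{|\xi|=1}S_l(z,\xi).$$
On the unit sphere $|S_l|_\infty\le C^Ne^{\theta|\tau|}T^l$, by \eqref{eq:Bj} and \eqref{eq:vj}. So the
right-hand side is meromorphic and bounded by \eqref{eq:bound} divided by $|z-z_l|$.

This continues \eqref{eq:diag} to $\sigma\le Y$, and the continuation of $Z$ is independent of $Y$ by
uniqueness. Given $z$, choose $Y=\lceil\max(\sigma,\sigma_0)\rceil$. Stirling's formula gives
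$C^NT^{m\sigma+\mu+n}\le C^{1+\sigma_+}\Gamma(1+\kappa\sigma_+)$ with a new constant, since
$T=L(c_0Y)^s$.
\end{proof}

\section{Summation of the expansions}\label{sec:sum}

\subsection{Remainder estimates}\label{sec:rem}

Fix a positive integer $\ell$ with $m\ell>n+\omega$ and put
$$\mathcal K(\lambda)=\diag Q(A+\lambda)^{-\ell},\qquad\calP=\{z_j\mid j\in\nz_0\}\cup\nz_0.$$
Fix $\delta>0$ so small that every interval of length $1$ contains a point at distance $\ge\delta$ from
$\calP$. We call $\sigma\ge1$ \emph{admissible} if it is such a point. A series indexed by $\calP$ is
called convergent if its partial sums over $p<\sigma$ converge as $\sigma\to+\infty$ through admissible
values. This grouping matters only for irrational $m$, when two exponents can be arbitrarily close.
All statements on kernels below imply the same statements on traces.

\begin{theorem}\label{thm:gevrey}
There are $c_p,c_p'\in\scrC(M,\mathrm{End}\,E)$, $p\in\calP$, with the following property. For every
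$\Theta<\pi-\theta$ there are $C$ and $\lambda_0$ such that
\begin{equation}\label{eq:gevrey}
 \Big|\mathcal K(\lambda)-\sum_{p<\sigma}(c_p+c'_p\log\lambda)\lambda^{-\ell-p}\Big|_\infty
 \le C^\sigma\,\Gamma(1+\kappa\sigma)\,|\lambda|^{-\ell-\sigma}
\end{equation}
for all admissible $\sigma$, $|\arg\lambda|\le\Theta$, and $|\lambda|\ge\lambda_0$. If $m$ is rational, then
$|c_p|_\infty+|c_p'|_\infty\le C^p\,\Gamma(1+\kappa p)$ for $p\ge1$.
\end{theorem}

Taking $\sigma$ close to $\eps|\lambda|^{1/\kappa}$ with a small $\eps>0$, the error becomes
$O(\exp(-c|\lambda|^{1/\kappa}))$.

\begin{proof}
Choose $\sigma_*$ with $-\ell<\sigma_*<\min(0,z_0)$ and put
$$G(z)=\frac{\Gamma(-z)\Gamma(\ell+z)}{\Gamma(\ell)}
 =-\frac{\pi}{\sin\pi z}\,\frac{(z+1)\cdots(z+\ell-1)}{(\ell-1)!}.$$
For $\zeta\in\partial\Sigma$ we have
$(\zeta+\lambda)^{-\ell}=(2\pi i)^{-1}\int_{\sigma=\sigma_*}G(z)\zeta^z\lambda^{-\ell-z}dz$. Inserting this in
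the Cauchy integral for $(A+\lambda)^{-\ell}(1-\Pi)$ gives, for large $|\lambda|$,
\begin{equation}\label{eq:mellin}
 \mathcal K(\lambda)=\frac1{2\pi i}\int_{\sigma=\sigma_*}Z(z)G(z)\lambda^{-\ell-z}\,dz
 +\sum_{k=0}^\infty f_k\lambda^{-\ell-k},
\end{equation}
where $f_k=\binom{-\ell}{k}\diag(Q\Pi A^k)=O(C^k)$. The passage to kernels is justified because, by the
group property and \eqref{eq:negative}, $QA_z$ is $O(e^{\theta|\tau|})$ on the line $\sigma=\sigma_*$ as a
map $H^{-n/2-\eps}\to H^{n/2+\eps}$, for small $\eps>0$.

Shift the line of integration to an admissible $\sigma$. The poles crossed lie in $\calP$ and are at most
double. Together with the $f_k$, their residues define the $c_p$ and $c_p'$. On the new line,
$|G(z)|\le C(1+|z|)^{\ell-1}e^{-\pi|\tau|}$. So \eqref{eq:gevrey} follows from Theorem \ref{thm:zeta}. If $m$
is rational, the points of $\calP$ are uniformly separated. Cauchy's formula on circles of a fixed small
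radius then bounds the coefficients.
\end{proof}

\subsection{Borel summation}

The Borel transform of order $\kappa$ replaces $\lambda^{-q}$ by $w^q/\Gamma(1+\kappa q)$. Since
$\lambda^{-q}\log\lambda=-\partial_q\lambda^{-q}$, it takes the series in \eqref{eq:gevrey} to
\begin{equation}\label{eq:borel}
 \mathscr B(w)=\sum_{p\in\calP}(c_p-c_p'\,\partial_q)\frac{w^q}{\Gamma(1+\kappa q)}\Big|_{q=\ell+p}.
\end{equation}

\begin{theorem}\label{thm:borel}
Assume that
\begin{equation}\label{eq:angle}
 \theta<\pi(1-\kappa/2).
\end{equation}
Then \eqref{eq:borel} converges for small $w>0$, its sum extends analytically to $(0,+\infty)$, and for all
large $\lambda>0$
\begin{equation}\label{eq:laplace}
 \diag Q(A+\lambda)^{-\ell}=\int_0^\infty e^{-u}\,\mathscr B(u^\kappa/\lambda)\,du.
\end{equation}
\end{theorem}
\begin{proof}
Define
$$B(w)=\frac1{2\pi i}\int_{\sigma=\sigma_*}\frac{Z(z)G(z)\,w^{\ell+z}}{\Gamma(1+\kappa(\ell+z))}\,dz
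 +\sum_{k=0}^\infty\frac{f_k\,w^{\ell+k}}{\Gamma(1+\kappa(\ell+k))}.$$
The number $\eps=\pi-\theta-\pi\kappa/2$ is positive. By \eqref{eq:gamma} and \eqref{eq:zeta}, the integral
converges absolutely and is holomorphic for $|\arg w|<\eps$. The series is entire.

Let $w>0$ and shift the line to an admissible $\sigma$. The residues and the terms with $k<\sigma$ form the
partial sum of \eqref{eq:borel}. On the new line the integrand is at most
$$C^\sigma\frac{\Gamma(1+\kappa\sigma)}{\Gamma(1+\kappa(\ell+\sigma))}\,(1+|z|)^{\ell-1}e^{-\eps|\tau|}\,
 w^{\ell+\sigma}.$$
So the integral is $O((Cw)^\sigma)$ for $w\le1$, and $\mathscr B(w)=B(w)$ for small $w$.

Finally, $\int_0^\infty e^{-u}u^{\kappa q}du=\Gamma(1+\kappa q)$ for $\mathrm{Re}\,q>0$. For large $\lambda$,
Fubini's theorem thus turns $\int_0^\infty e^{-u}B(u^\kappa/\lambda)\,du$ into the right-hand side of
\eqref{eq:mellin}.
\end{proof}

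Let $\Pi_\nu$ be the Riesz projection of $A$ at $\nu\in\cz$; it is zero if $\nu$ is not an eigenvalue.

\begin{corollary}\label{cor:spectrum}
Let $(A,Q)$ and $(A',Q')$ satisfy the assumptions of Theorem $\ref{thm:borel}$ with the same $\theta$,
$\kappa$, and $\ell$, on possibly different manifolds. If their trace expansions \eqref{eq:introA} coincide,
then $\Tr Q\Pi_\nu=\Tr Q'\Pi'_\nu$ for all $\nu\in\cz$. For $Q=Q'=1$, the operators $A$ and $A'$ have the same
eigenvalues with the same algebraic multiplicities.
\end{corollary}
\begin{proof}
Sum \eqref{eq:borel} along values of $\sigma$ admissible for both pairs; they exist if $\delta$ is small. By
\eqref{eq:laplace}, the two traces agree for large $\lambda>0$, hence as meromorphic functions on $\cz$. The
coefficient of $(\lambda+\nu)^{-\ell}$ in the Laurent series at $-\nu$ is $\Tr Q\Pi_\nu$.
\end{proof}

In the same way, the kernel expansion at a single point $x$ determines $\diag(Q\Pi_\nu)(x)$ for every $\nu$.
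Moreover, under \eqref{eq:angle}, $A$ has an eigenvalue if and only if its expansion with $Q=1$ is not
identically zero. Here the ``if'' is Lidskii's theorem, and the converse follows from
\eqref{eq:laplace}.

\subsection{The heat expansion}

\begin{theorem}\label{thm:heat}
Let $\theta<\pi/2$. There are $h_p,h_p'\in\scrC(M,\mathrm{End}\,E)$ such that, for all $t>0$ and all
admissible $\sigma$,
$$\Big|\diag(Qe^{-tA})-\sum_{p<\sigma}(h_p+h_p'\log t)\,t^p\Big|_\infty
 \le e^{Ct}(Ct)^\sigma\,\frac{\Gamma(1+\kappa\sigma)}{\Gamma(1+\sigma)}.$$
In particular, the series converges to $\diag(Qe^{-tA})$ for small $t>0$ if $\kappa=1$, and for all $t>0$ if
$\kappa<1$. If $m$ is rational, then $|h_p|_\infty+|h_p'|_\infty\le C^p\,\Gamma(1+\kappa p)/\Gamma(1+p)$ for
$p\ge1$.
\end{theorem}
\begin{proof}
The analog of \eqref{eq:mellin} is
$$\diag(Qe^{-tA})=\frac1{2\pi i}\int_{\sigma=\sigma_*}Z(z)\Gamma(-z)\,t^z\,dz
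 +\sum_{k=0}^\infty\frac{(-t)^k}{k!}\diag(Q\Pi A^k).$$
By the reflection formula and \eqref{eq:gamma}, $|\Gamma(-z)|\le Ce^{-\pi|\tau|/2}/\Gamma(1+\sigma)$ if
$\sigma\ge0$ and $z$ keeps a fixed distance from the integers. Now shift the line as in the proof of
Theorem \ref{thm:gevrey}.
\end{proof}

The functions $G(z)$ and $\Gamma(-z)$ differ by the factor $\Gamma(\ell+z)/\Gamma(\ell)$, which has neither
zeros nor poles for $\sigma>-\ell$. So the heat coefficients and the resolvent coefficients determine each
other, and either may be used in Corollary \ref{cor:spectrum} when $\theta<\pi/2$.

\subsection{Non-negative operators}\label{sec:nonneg}

Let $A$ be elliptic, self-adjoint, and non-negative. Then $\theta$ can be taken arbitrarily small, and
\eqref{eq:angle} reduces to $ms<2$. Corollary \ref{cor:spectrum} applies to any two such operators, since
their values of $\kappa$ can be made equal by increasing one of the Gevrey indices.

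\begin{remark}\label{rem:powers}
For $a>0$, the $\psi$do $A^a$ has the zeta function $Z(az)$. The Gevrey assumption entered this section only
through \eqref{eq:zeta}. Hence all of the above applies to $A^a$, with $\kappa=ams$.
\end{remark}

Beyond the threshold one can still say which additional data suffice. Let $\calZ_A(z)$ be the continuation of
$\sum\nu^z$, the sum running over the positive eigenvalues of $A$ with multiplicity.

\begin{theorem}\label{thm:carlson}
Let $A$ and $A'$ be as above, with the same $\kappa$. Assume that $\calZ_A-\calZ_{A'}$ is entire and vanishes on
a set $\mathcal S\subset(0,+\infty)$ with
$$\liminf_{R\to+\infty}\frac{\#(\mathcal S\cap[1,R])}{R}>\frac\kappa2.$$
Then $A$ and $A'$ have the same positive eigenvalues with the same multiplicities.
\end{theorem}
\begin{proof}
We argue as for Carlson's theorem. $\calZ_A$ differs from $\Tr A_z$ by finitely many terms $\nu^z$. Put
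$F(z)=(\calZ_A-\calZ_{A'})(z)/\Gamma(1+\kappa z)$. Use \eqref{eq:zeta}, the maximum principle near the removable
singularities, and \eqref{eq:gamma}. For every $\theta>0$ this gives
$$|F(z)|\le C^{1+\sigma}e^{(\theta+\pi\kappa/2)|\tau|},\qquad\sigma\ge0.$$
If $F\not\equiv0$, Carleman's formula \cite[Chapter V]{Levi} implies
$$\sum_{x\in\mathcal S,\ 1<x<R}\Big(\frac1x-\frac x{R^2}\Big)
 \le\Big(\frac\theta\pi+\frac\kappa2\Big)\log R+O(1).$$
For small $\theta$ this contradicts the assumption on $\mathcal S$. So $\calZ_A=\calZ_{A'}$, and the claim follows
from the uniqueness theorem for Dirichlet series.
\end{proof}

\section{Optimality of the thresholds}\label{sec:opt}

Let $M=\rz^n/2\pi\mathbb Z^n$, let $m>0$ and $s\ge1$ be arbitrary, and put $\kappa=ms$. The Fourier multiplier
$\spk{D}^m$ belongs to $L^m_{(1)}$. Changing its eigenvalues on the functions $e^{ijx_1}$, $j\ge1$, by amounts
$O(\exp(-cj^{1/s}))$ adds an operator with $G^s$-kernel.

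\begin{theorem}\label{thm:opt}
\begin{itemize}
\item[i$)$] In \eqref{eq:zeta}, $\kappa$ cannot be replaced by a smaller number. If $\kappa>1$, there is a
 positive elliptic operator in $L^m_{(s)}$ whose heat-trace expansion converges on no interval $(0,t_0)$.
\item[ii$)$] If $\kappa>1$ and $\theta>\pi(1-\kappa/2)$, there are two operators in $L^m_{(s)}$ that satisfy
 \eqref{eq:ell} and have the same expansion \eqref{eq:introA} for $Q=1$, but different spectra. If $\kappa>2$,
 both can be taken scalar and positive.
\end{itemize}
\end{theorem}
\begin{proof}
i) Let $A=\spk{D}^m$, and obtain $A'$ by adding $\eps_j=\exp(-j^{1/s})$ to the eigenvalue on $e^{ijx_1}$. The
function $f=\calZ_{A'}-\calZ_A$ is entire. For a positive integer $k$, the single term $j=\lceil k^s\rceil$ gives
$$f(k)=\sum_{j\ge1}\big((\spk{j}^m+\eps_j)^k-\spk{j}^{mk}\big)\ge e^{-k-1}k^{\kappa(k-1)}.$$
This proves the first claim. The two heat expansions differ by $\sum_kf(k)(-t)^k/k!$, whose terms are unbounded
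for every $t>0$ if $\kappa>1$.

ii) Choose $0<\vartheta<\min(\theta,\pi/2)$ with $\vartheta>\pi(1-\kappa/2)$ and let
$A=e^{i\vartheta}\spk{D}^m\oplus e^{-i\vartheta}\spk{D}^m$. If $\kappa>2$, take instead $\vartheta=0$ and
$A=\spk{D}^m$. With $j_l=\lceil l^s\rceil$, consider the set of eigenvalues
$\mathcal N=\{e^{\pm i\vartheta}\spk{j_l}^m\mid l\ge1\}$ and the function
$$F(\zeta)=\prod_{\nu\in\mathcal N}(1-\zeta/\nu).$$
The numbers $\spk{j_l}^{m/\kappa}=l+O(1)$ are uniformly separated. So $F$ is entire of order $1/\kappa<1$, with
simple, regularly distributed zeros. Let $D_\nu$ be the open disc of radius $\eps|\nu|^{1-1/\kappa}$ around $\nu$,
with $\eps$ so small that the discs are disjoint and lie in the right half-plane. By
\cite[Chapter II, Theorem 5]{Levi}, outside these discs
$$\log|F(\zeta)|=(H(\arg\zeta)+o(1))\,|\zeta|^{1/\kappa},$$
where $H(\varphi)$, $|\varphi|\le\pi$, is a positive constant multiple of
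$$\sum_\pm\cos\frac{\pi-|\varphi\pm\vartheta|}{\kappa}
 =2\cos\frac{\pi-\max(\vartheta,|\varphi|)}{\kappa}\,\cos\frac{\min(\vartheta,|\varphi|)}{\kappa}.$$
By the choice of $\vartheta$, this is everywhere positive. Hence $|F(\zeta)|\ge c\exp(c|\zeta|^{1/\kappa})$
outside the discs, for some $0<c<1$.

Let $0<\eta<c$. By Rouch\'e's theorem, $F-\eta$ has exactly one zero $\nu'$ in each $D_\nu$, and it has no other
zeros. The maximum principle for $(\zeta-\nu)/F(\zeta)$ on $D_\nu$ gives
$|\nu'-\nu|\le C\exp(-c'|\nu|^{1/\kappa})$. Replacing each eigenvalue $\nu\in\mathcal N$ by $\nu'$ on the
eigenvector with frequency $(j_l,0,\ldots,0)$ thus yields an operator $A'\in L^m_{(s)}$. If $\vartheta=0$, the
$\nu'$ are real by symmetry, and positive.

By Hadamard's theorem, $F(\zeta)-\eta=(1-\eta)\prod(1-\zeta/\nu')$. Therefore
$$\Tr(A'+\lambda)^{-\ell}-\Tr(A+\lambda)^{-\ell}
 =\frac{(-1)^{\ell-1}}{(\ell-1)!}\,\partial_\lambda^\ell\log\Big(1-\frac{\eta}{F(-\lambda)}\Big).$$
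This is $O(\lambda^{-\infty})$ as $\lambda\to+\infty$, but not identically zero.
\end{proof}

For $m=2$ and $s=1$ the conclusion of Corollary \ref{cor:spectrum} fails as well. By Poisson's summation
formula, the operators $(D_x+\alpha)^2$ on the circle have the same expansion for all $\alpha\in\rz$.

\section{Applications}\label{sec:appl}

\subsection{The Steklov problem}

Let $\Omega$ be a compact analytic Riemannian manifold with analytic boundary $M$ of dimension $n$. Its
Dirichlet-to-Neumann map $\Lambda$ is non-negative and has the principal symbol $|\xi|$. It is a classical
analytic $\psi$do by \cite{Bout69}, see also \cite{SjUh,Zeld}. Thus $\kappa=1$ and
$\calP\subset\mathbb Z$. Theorem \ref{thm:heat} and Corollary \ref{cor:spectrum} give the following.

\begin{corollary}
There are functions $f$ and $g$, holomorphic near $0$, such that for small $t>0$
$$\Tr e^{-t\Lambda}=t^{-n}f(t)+g(t)\log t.$$
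Two such manifolds are Steklov isospectral if and only if their heat traces differ by $O(t^\infty)$.
\end{corollary}

\subsection{Operators of Toeplitz type}

Let $P\in L^0_{(s)}$ be idempotent and let $A\in L^m_{(s)}$ satisfy \eqref{eq:ell}. Assume that $a_0$ is scalar, or
that $a_0$ is positive definite and $P$ is self-adjoint. As in \cite{Seil}, we consider $\mathbf A=PAP$ as an
operator in the range of $P$.

\begin{corollary}
Theorems $\ref{thm:gevrey}$, $\ref{thm:borel}$, and $\ref{thm:heat}$ hold for $\Tr(\mathbf A+\lambda)^{-\ell}$ and
$\Tr e^{-t\mathbf A}$. Under \eqref{eq:angle}, the expansion determines the spectrum of $\mathbf A$.
\end{corollary}
\begin{proof}
The classes $L^e_{(s)}$ are closed under composition \cite{BoKr}. So $\widetilde A=PAP+(1-P)A(1-P)$ belongs to
$L^m_{(s)}$. It satisfies \eqref{eq:ell}, commutes with $P$, and restricts to $\mathbf A$. Apply the results to
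$\widetilde A$ and $Q=P$.
\end{proof}

\subsection{Laplacians and their powers}

Let $\Delta$ and $\Delta'$ be non-negative elliptic differential operators of second order with analytic
coefficients. Here $\kappa=2$, and the heat coefficients only just fail to determine the spectrum.

\begin{corollary}\label{cor:laplace}
\begin{itemize}
\item[i$)$] Let $\Delta$ and $\Delta'$ have the same heat coefficients, and let $\calZ_\Delta-\calZ_{\Delta'}$
 vanish on a set of positive non-integers of positive lower density. Then they have the same positive
 eigenvalues.
\item[ii$)$] Let $0<a<1$, or let the dimension be odd and $a>0$ be any non-integer. If
 $\Tr e^{-t\Delta^a}-\Tr e^{-t(\Delta')^a}=O(t^\infty)$, then $\Delta$ and $\Delta'$ are isospectral.
\end{itemize}
\end{corollary}
\begin{proof}
i) Equality of the heat coefficients implies that $\calZ_\Delta-\calZ_{\Delta'}$ is entire and vanishes at the
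positive integers. So its positive zeros have lower density greater than $1$, and Theorem \ref{thm:carlson}
applies.

ii) For $a<1$ use Remark \ref{rem:powers}. For general $a$, the assumption implies that
$\calZ_\Delta-\calZ_{\Delta'}$ is entire and vanishes at $a,2a,3a,\ldots$ In odd dimensions, all heat coefficients
of $\Delta$ are given by residues of $\calZ_\Delta$. Of two consecutive multiples of $a$, at least one is not an
integer. So i) applies. Then the constant terms of the expansions show that the kernels have the same
dimension.
\end{proof}

\subsection{The Atiyah-Patodi-Singer problem}

Consider a Dirac-type operator on a compact even-dimensional manifold with boundary $M$. Assume that metrics and
operator are of product type near $M$, with a self-adjoint tangential operator $A$ that has analytic
coefficients. No analyticity is needed in the interior. Let $\mathcal D$ be the realization with the
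Atiyah-Patodi-Singer boundary condition.

\begin{corollary}
The small-time expansion of $\Tr e^{-t\mathcal D^*\mathcal D}+\Tr e^{-t\mathcal D\mathcal D^*}$ determines the
positive eigenvalues of $A^2$ with their multiplicities.
\end{corollary}
\begin{proof}
We use the separation of variables in \cite[Section 2]{APS} and \cite[Section 2]{GrSe96}. Up to an asymptotic
series in integer powers of $t$, which comes from the interior, the sum of the two traces equals
$$\frac12\sum_{\nu\in\mathrm{spec}\,A}\big(\erfc(|\nu|\sqrt t)-e^{-t\nu^2}\big)
 =\frac1{4\pi i}\int_{\sigma=\sigma_*}\calZ_{A^2}(z)\,\gamma(z)\,t^z\,dz,$$
where $\sigma_*<-n/2$ and $\gamma(z)=-\Gamma(\frac12-z)/(z\sqrt\pi)-\Gamma(-z)$. Since $n$ is odd, the poles of
$\calZ_{A^2}$ lie in $\frac12+\mathbb Z$. At the negative points of this set $\gamma$ is negative, because
$\erfc(u)<e^{-u^2}$ for $u>0$. At the positive ones $\gamma$ has a simple pole. Hence the terms $t^p$ and
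$t^p\log t$ with $p\in\frac12+\mathbb Z$ determine all residues of $\calZ_{A^2}$, and so the heat coefficients of
$A^2$. They also determine the finite parts of $\calZ_{A^2}$ on $\frac12+\nz_0$. Now apply Corollary
\ref{cor:laplace}.i).
\end{proof}

\section{Appendix: Iterated commutators}

\begin{proof}[Proof of Lemma $\ref{lem:comm}$]
Let $q=|I|$. It suffices to prove the bound $C^{1+q}(1+q)^{sq}$. By a fixed smooth partition of unity on
$M\times M$, we may estimate the kernel of $\ad_IA$ separately on compact subsets of the $U_i\times U_i$ and on
compact sets disjoint from the diagonal.

Recall that an operator with amplitude $c(x,y,\xi)$ of order $m$ and fixed compact support in $(x,y)$ maps $H^m$
to $L^2$. Its norm is controlled by the symbol semi-norms involving at most $d_0$ derivatives, where $d_0$
depends only on $m$ and $n$. We use the norms of Section \ref{sec:norms}, with suprema over fixed compact sets,
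for the parameters $N'=q+d_0$ and $T'=L'(N')^s$. Here $L'$ is a large constant unrelated to $L$.

\textbf{Step 1:} On kernels, $[X_\nu,\,\cdot\,]$ acts in local coordinates as a first-order differential operator
in $(x,y)$ with analytic coefficients. By \eqref{eq:mult}, each application costs a factor $CT'$. So wherever a
kernel is $G^s$, its $q$-fold commutator is bounded by $C(CT')^q$. This settles the region off the diagonal and
the term $r$ in Definition \ref{def:class}.

\textbf{Step 2:} Choose $\chi_q$ like $\chi$, but with $|\partial^\alpha\chi_q|\le(CN')^{|\alpha|}$ for
$|\alpha|\le N'$. The operator with symbol $(\chi-\chi_q)a$ has a $G^s$-kernel, uniformly in $q$, and is covered by
Step 1. It remains to treat the amplitude $\chi_qa$. Put
$$\|c\|'_k=\sum_{|\alpha|+|\beta|\le k}(T')^{-|\alpha|-|\beta|}
 \sup\,\spk{\xi}^{|\alpha|-m}|\partial_\xi^\alpha\partial_{x,y}^\beta c|,\qquad k\le N'.$$
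By \eqref{eq:symbol}, $\|\chi_qa\|'_{N'}\le C$ if $L'$ is large.

Write $X_\nu=\sum_jf_j\partial_j+f_0$ with scalar $f_1,\ldots,f_n$. Since $U_i$ is convex,
$f_j(x)-f_j(y)=\sum_lg_{jl}(x,y)(x_l-y_l)$ with analytic $g_{jl}$. Integration by parts shows that the commutator
of $X_\nu$ with the operator of amplitude $c$ has the amplitude
$$\mathcal Lc=\sum_j\big(f_j(x)\partial_{x_j}c+\partial_{y_j}(f_j(y)c)\big)+f_0(x)c-cf_0(y)
 -\sum_{j,l}g_{jl}\,\partial_{\xi_l}(\xi_jc).$$
Each of $\partial_{x_j}$, $\partial_{y_j}$, and $\xi_j\partial_{\xi_l}$ has norm at most $2T'$ from
$\|\cdot\|'_{k+1}$ to $\|\cdot\|'_k$. The coefficients act boundedly, by the proof of \eqref{eq:mult}. Hence
$\|\mathcal Lc\|'_k\le CT'\|c\|'_{k+1}$. After $q$ commutators we arrive at an amplitude $c$ with
$\|c\|'_{d_0}\le C(CT')^q$. The corresponding operator has norm at most
$C(CT')^{q+d_0}\le C^{1+q}(1+q)^{sq}$.
\end{proof}

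\end{document}
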